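\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\HH}{\mathcal{H}}

\title{Triangle-free graphs without long even holes are $4$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Wu, Xu, and Xu says that a graph of girth $2\ell$ is $3$-colorable whenever all its even holes have length $2\ell$. The proofs for $\ell\geq4$ find a vertex of degree two or a small clique cut. Neither need exist when $\ell=2$, and in that case the chromatic number was only known to be bounded by a large constant. We prove that every triangle-free graph with no even hole of length at least six is $4$-colorable. Moreover, it is $3$-colorable unless it has an induced subgraph formed by two $5$-holes with a common edge, and its circular chromatic number is less than $2+2/(g-4)$, where $g$ is its odd girth. These bounds follow from an analogue, for induced cycles, of Gerards' orientation theorem.
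\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\chi(G)$ denotes the chromatic number of $G$. An induced cycle with at least four edges is a {\em hole}, and one with exactly $k$ edges is a {\em $k$-hole}. The {\em girth} and the {\em odd girth} of a graph are the lengths of a shortest cycle and of a shortest odd cycle.

Scott and Seymour \cite{SS18} showed that a triangle-free graph of large chromatic number has holes of many consecutive lengths. So forbidding the long holes of one parity bounds the chromatic number, and the problem is to find the right bound. For odd holes, graphs of girth $2\ell+1\geq5$ with no longer odd hole were first shown to be $4$-colorable, by Xu, Yu, and Zha \cite{XYZ17} for $\ell=2$ and by Wu, Xu, and Xu \cite{WXX22a} in general. They are now known to be $3$-colorable, by work of Chudnovsky and Seymour \cite{CS23}, Wu, Xu, and Xu \cite{WXX22b}, Chen \cite{C25a}, and Wang and Wu \cite{WW23}. For even holes, write $\HH_\ell$ for the class of graphs of girth $2\ell$ whose even holes all have length $2\ell$.

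\begin{conjecture}[Wu, Xu, and Xu; see \cite{C25b}]\label{conj}
If $\ell\geq2$ and $G\in\HH_\ell$, then $\chi(G)\leq3$.
\end{conjecture}

Chen \cite{C25b} proved this for $\ell\geq5$, and Wang and Wu \cite{WW26} for $\ell=4$. Both papers find a vertex of degree two or a clique cut of size at most two. As Chen points out, this approach cannot work for $\ell=2$, since $\HH_2$ contains complete bipartite graphs of arbitrarily large degree.

This paper is about the case $\ell=2$. Let $\HH$ be the class of triangle-free graphs with no even hole of length at least six. It contains $\HH_2$ and is closed under taking induced subgraphs. Lagoutte \cite{L17} proved that $\HH$ has bounded chromatic number, which is the triangle-free case of a conjecture of Reed. The constant given by her proof exceeds $4\cdot10^5$ even when $5$-holes are also forbidden, and we are not aware of a later improvement. We reduce the bound to $4$ in general, and to the optimal value $3$ when $5$-holes are forbidden. For the latter it is enough to forbid the $8$-vertex graph $\Theta$ obtained from two $5$-cycles by identifying an edge of one with an edge of the other.

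\begin{theorem}\label{main}
Every graph in $\HH$ is $4$-colorable. Every graph in $\HH$ with no induced $\Theta$ is $3$-colorable.
\end{theorem}

We do not settle Conjecture \ref{conj} for $\ell=2$: a gap of one color remains for graphs containing $\Theta$.

Our bounds hold in a stronger form for the {\em circular chromatic number} $\chi_c(G)$. This is the infimum of all $c\geq2$ for which $V(G)$ can be mapped to $\mathbb{R}/\mathbb{Z}$ with adjacent vertices at distance at least $1/c$. If $\chi_c(G)<k$ for an integer $k$, then cutting the circle into $k$ equal arcs gives a $k$-coloring.

Let $H$ be an odd hole of $G\in\HH$, and let $v\notin V(H)$ have at least two neighbours in $H$. These neighbours cut $H$ into paths, the {\em sectors} of $v$. Each sector forms a hole with $v$, so its length is either two or an odd number at least three. In the second case it is {\em long}. Since $H$ is odd, the number of long sectors is odd. We call $v$ {\em minor} for $H$ if this number is one, and {\em major} otherwise. When $v$ is major, we call $(H,v)$ a {\em wheel}. An odd hole is {\em plain} in $G$ if no vertex of $G$ is major for it.

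\begin{theorem}\label{circular}
Let $g\geq5$ be odd, and let $G\in\HH$ have no odd cycle of length less than $g$.
\begin{itemize}
\item[(1)] We have $\chi_c(G)<2+\frac{2}{g-4}$.
\item[(2)] If every wheel of $G$ has at least two sectors whose length is not $g-2$, then $\chi_c(G)<2+\frac{2}{g-3}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{circular}.]
Take $g=5$. Then (1) gives $\chi_c(G)<4$. A wheel has at least three sectors and its hole has length at least nine. So if at most one of its sectors has length other than three, then two consecutive sectors have length three, and they induce $\Theta$ together with the major vertex. Hence (2) gives $\chi_c(G)<3$ when $G$ has no induced $\Theta$.
\end{proof}

In particular, $\chi_c(G)<3$ for every triangle-free graph $G$ whose holes have length $4$, $5$ or $7$. This extends the theorem of Randerath and Schiermeyer \cite{RS01} that triangle-free graphs whose holes have length $4$ or $5$ are $3$-colorable. The constant $3$ is best possible, because the circular cliques $K_{p/q}$ with $p/q<3$ are triangle-free and have no holes of other lengths; see \cite{BG24}.

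Theorem \ref{circular} comes from the following structural result. A {\em weighting} of $G$ assigns an integer $w(u,v)$ to every ordered pair of adjacent vertices, with $w(v,u)=-w(u,v)$. For a walk $W=v_0v_1\ldots v_k$, set $w(W):=\sum_{i=1}^kw(v_{i-1},v_i)$. Thus the weight of a path or cycle is defined up to sign. A weighting of $G\in\HH$ is {\em good} if every $4$-hole has weight $0$ and every plain odd hole has weight $\pm1$.

\begin{theorem}\label{weighting}
Every graph in $\HH$ has a good weighting.
\end{theorem}

The closest earlier result of this kind that we know is due to Gerards \cite{G94}. He proved that, when two types of subgraph are excluded, a graph can be oriented so that the numbers of forward and backward edges on every cycle differ by at most one. Theorem \ref{weighting} concerns induced cycles in both its hypothesis and its conclusion, and so applies to dense graphs. The passage from weights of cycles to colorings is the method of Minty \cite{M62}, in the circular form of Goddyn, Tarsi, and Zhang \cite{GTZ98}.

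\section{Preliminaries}

For a path or cycle $P$, let $|P|$ be its number of edges. For a path $P$, let $P^*$ be its set of internal vertices. For a vertex set $B$, let $N(B)$ be the set of vertices outside $B$ with a neighbour in $B$. For a vertex $r$, let $N[r]$ consist of $r$ and its neighbours.

Let $H$ be an odd hole of $G\in\HH$, and let $v\notin V(H)$ have at least two neighbours in $H$. Let $H_1,\ldots,H_k$ be the holes formed by $v$ and its sectors. Fix a direction on $H$, and direct each $H_i$ so that it agrees with $H$ on its sector. Each edge from $v$ to $H$ is then traversed once in each direction. So for every weighting $w$,
\begin{equation}\label{sum}
w(H)=\sum_{i=1}^kw(H_i)\qquad\text{and}\qquad |H|=\sum_{i=1}^k(|H_i|-2).
\end{equation}
When $v$ is minor, we write $H_v$ for the odd hole formed by $v$ and its long sector. We have $|H_v|\leq|H|$, with equality exactly when $v$ has two neighbours in $H$. In that case $H_v$ arises from $H$ by replacing one vertex by $v$.

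\begin{lemma}\label{shortcut}
Let $H$ be a plain odd hole of $G\in\HH$, and let $v$ be minor for $H$. Then $H_v$ is plain.
\end{lemma}
\begin{proof}
Suppose that $y$ is major for $H_v$. If $y\in V(H)$, then its neighbours in $H_v$ are among $v$ and the two neighbours of $v$ in $H_v$. As $G$ is triangle-free, there are at most two of them, which is impossible. So $y\notin V(H)$.

The vertex $y$ has at least three long sectors in $H_v$. At most two contain $v$, so one of them, say $Q$, lies in $H$ and is a long sector of $y$ in $H$. At most one has $v$ as an internal vertex, so there is a long sector $Q'\neq Q$ with $v\notin (Q')^*$. Two consecutive internal vertices of $Q'$ give an edge of $H$ that is not in $Q$ and has no end adjacent to $y$. This edge lies in a second long sector of $y$ in $H$. Hence $y$ is major for $H$, a contradiction.
\end{proof}

\begin{lemma}\label{link}
Let $H$ be an odd hole of $G\in\HH$, and let $xrx'$ be a path on $H$. Let $P$ be an induced $(r,v)$-path with $|P|\geq2$ and $V(P)\cap V(H)=\{r\}$. If $v$ is the only vertex of $P\del r$ with a neighbour in $H\del r$, then $v$ is adjacent to $x$ or $x'$.
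\end{lemma}
\begin{proof}
Suppose not. Traverse $H\del r$ from $x$ to $x'$, and let $s$ and $s'$ be the first and the last neighbour of $v$. Let $Q$ be the $(r,s)$-path on $H$ through $x$, and $Q'$ the $(r,s')$-path on $H$ through $x'$. Both have length at least two. If $s=s'$, then $Q\cup Q'=H$. Otherwise $Q\cup Q'$ is a sector of $v$ of length at least four, and so is long. In both cases $|Q|+|Q'|$ is odd. Now $P\cup Q\cup sv$ and $P\cup Q'\cup s'v$ are holes of length at least five and of different parity, contrary to $G\in\HH$.
\end{proof}

\section{Vertices at distance two from a given vertex}

Throughout this section, $G\in\HH$ is connected and $r\in V(G)$. Let $N_i$ be the set of vertices at distance $i$ from $r$. For $u\in N_2$, let $D(u)$ be the set of neighbours of $u$ in $N_1$. Since $G$ is triangle-free, $N_1$ is stable, and $D(u)\cap D(v)=\emptyset$ whenever $u,v\in N_2$ are adjacent.

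\begin{lemma}\label{six}
Let $u,u'\in N_2$ be distinct.
\begin{itemize}
\item[(1)] If $u$ and $u'$ have a common neighbour outside $N_1$, then one of $D(u),D(u')$ contains the other.
\item[(2)] If $uv$ and $u'v'$ form an induced matching in $G[N_2]$, then $D(u)\cap D(u')$ or $D(v)\cap D(v')$ is empty.
\end{itemize}
\end{lemma}
\begin{proof}
In (1), let $t$ be such a common neighbour. If $x\in D(u)-D(u')$ and $x'\in D(u')-D(u)$, then $rxutu'x'r$ is a $6$-hole. In (2), if $x\in D(u)\cap D(u')$ and $x'\in D(v)\cap D(v')$, then $xuvx'v'u'x$ is a $6$-hole.
\end{proof}

The idea of bounding $\chi(G[N_2])$ by excluding triangles and $6$-holes is due to Scott and Seymour \cite{SS18}. We include a proof of the form that we need.

\begin{lemma}\label{bipartite}
The graph $G[N_2]$ is bipartite.
\end{lemma}
\begin{proof}
Otherwise it has an odd hole. Label its vertices cyclically as $u_i$ $(i\in\mathbb{Z}_n)$, with $|D(u_0)|$ minimum. By Lemma \ref{six} (1), $D(u_0)\subseteq D(u_2)\cap D(u_{-2})$, and $D(u_1)\cap D(u_{-1})\neq\emptyset$. In particular $u_2$ and $u_{-2}$ are non-adjacent, so $n\geq7$. Then $u_1u_2$ and $u_{-1}u_{-2}$ form an induced matching, contrary to Lemma \ref{six} (2).
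\end{proof}

A {\em far component} is the vertex set of a component of $G\del(N[r]\cup N_2)$. The next lemma takes the place of the clique cuts used for larger girth.

\begin{lemma}\label{two}
For every far component $B$, there is a set $X\subseteq N_1$ with $|X|\leq2$ such that every vertex of $N(B)$ has a neighbour in $X$.
\end{lemma}
\begin{proof}
We have $N(B)\subseteq N_2$. Choose $X\subseteq N_1$ minimal such that every vertex of $N(B)$ has a neighbour in $X$, and suppose that $x_1,x_2,x_3\in X$ are distinct. By minimality, for each $i$ there is $u_i\in N(B)$ whose only neighbour in $X$ is $x_i$. Let $T$ be an induced $(u_1,u_2)$-path with $T^*\subseteq B$; it is a single edge when $u_1$ and $u_2$ are adjacent. Then $H:=T\cup u_1x_1rx_2u_2$ is a hole of length at least five, so it is odd.

The graph $G[B\cup\{u_3\}]$ is connected and contains a neighbour of $u_1$. Let $Q$ be a shortest path in this graph from $u_3$ to a vertex $v$ with a neighbour in $T$; possibly $v=u_3$. Since $u_3\notin V(T)$, the path $Q$ is disjoint from $T$. No vertex of $Q$ is adjacent to $x_1$ or $x_2$, and $x_3$ has no neighbour in $H\del r$. Therefore the induced path $rx_3u_3\cup Q$ contradicts Lemma \ref{link}.
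\end{proof}

\section{Proof of Theorem \ref{weighting}}

\begin{proof}[Proof of Theorem \ref{weighting}.]
\renewcommand{\theclaim}{\thesection.\arabic{claim}}
We use induction on $|V(G)|$, and may assume that $G$ is connected. If $G$ is a path or an even cycle, the zero weighting is good. If $G$ is an odd cycle, give one edge weight $\pm1$ and the others weight $0$. So we may assume that some vertex $r$ has degree at least three. We use the notation of Section 3 for this vertex. By Lemma \ref{bipartite}, $N_2$ has a partition into stable sets $A$ and $A'$.

For each far component $B$, choose a set $X_B$ as in Lemma \ref{two}, and set
\[G_B:=G[B\cup N(B)\cup X_B\cup\{r\}].\]
Since $|X_B|\leq2<|N_1|$, this graph has fewer vertices than $G$.

\begin{claim}\label{normal}
Each $G_B$ has a good weighting $w_B$ that is zero on all edges with an end in $X_B$, and satisfies $w_B(u,v)=1$ for all edges $uv$ of $G_B$ with $u\in A$ and $v\in A'$.
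\end{claim}
\begin{proof}[Subproof.]
By induction $G_B$ has a good weighting $w_B$. Let $F$ be the graph formed by the edges of $G_B$ with an end in $X_B$. It is bipartite and one side has at most two vertices, so each of its cycles is a $4$-hole and has weight $0$. Hence there is an integer function $\pi$ on $V(G_B)$ with $w_B(u,v)=\pi(v)-\pi(u)$ for all $uv\in E(F)$. Subtracting $\pi(v)-\pi(u)$ from every $w_B(u,v)$ does not change the weight of any cycle. So we may assume that $w_B$ is zero on $F$.

We are done if $N(B)$ is stable. Otherwise $X_B=\{x,x'\}$, and each edge of $G[N(B)]$ can be written as $uv$, where $u$ is adjacent to $x$ and not $x'$, and $v$ is adjacent to $x'$ and not $x$. The $5$-hole $rxuvx'r$ is too short to have a major vertex, so $w_B(u,v)=\pm1$.

For each edge of $G[N(B)]$, consider its weight in the direction from $A$ to $A'$. If $st$ and $s't$ are two such edges, then $s$ and $s'$ have a common neighbour in $X_B$. The resulting $4$-hole shows that $w_B(s,t)=w_B(s',t)$. So edges with a common end have the same weight from $A$ to $A'$. By Lemma \ref{six} (2), $G[N(B)]$ has no induced matching of size two, so all its edges lie in one component. They therefore all have the same weight from $A$ to $A'$, and replacing $w_B$ by $-w_B$ if necessary makes it $1$.
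\end{proof}

Define a weighting $w$ of $G$ as follows.
\begin{itemize}
\item Edges with an end in $N_1$ have weight $0$.
\item Edges of $G[N_2]$ have weight $1$ in the direction from $A$ to $A'$.
\item Edges with an end in a far component $B$ have the weight given by $w_B$.
\end{itemize}
Every edge falls under exactly one of these rules. By \ref{normal}, $w$ agrees with $w_B$ on all of $G_B$. We show that $w$ is good.

\begin{claim}\label{four}
Every $4$-hole $C$ of $G$ has weight $0$.
\end{claim}
\begin{proof}[Subproof.]
We first show that $w(utu')=0$ for every path $utu'$ with $u,u'\in N_2$. This is immediate when $t\in N_1\cup N_2$. Let $t$ lie in a far component $B$. By Lemma \ref{six} (1) and symmetry, $D(u)\subseteq D(u')$. Choose $x\in X_B\cap D(u)$. Then $xutu'x$ is a $4$-hole of $G_B$, and hence $w(utu')=0$.

So we may assume that no two opposite vertices of $C$ lie in $N_2$. Then $V(C)-N_2$ induces a connected graph, and is contained either in a far component $B$ or in $N[r]$. In the first case $C$ is a hole of $G_B$, so it has weight $0$. In the second case no edge of $C$ lies in $G[N_2]$, since the opposite edge would have both ends in the stable set $N_1$. Then all edges of $C$ have weight $0$.
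\end{proof}

Call a plain odd hole of $G$ {\em bad} if its weight is not $\pm1$. A hole that is plain in $G$ is plain in every induced subgraph containing it, so no $G_B$ contains a bad hole. If $H$ is bad and $v$ is minor for $H$, then $H_v$ is bad, by Lemma \ref{shortcut}, (\ref{sum}) and \ref{four}.

Suppose that there is a bad hole. Choose one, $H$, with $|H|$ minimum, and subject to this with as many vertices in $N[r]$ as possible.

\begin{claim}\label{choice}
The following hold.
\begin{itemize}
\item[(1)] Every vertex outside $H$ has at most two neighbours in $H$.
\item[(2)] If $r\notin V(H)$, then $|V(H)\cap N_1|\leq1$.
\item[(3)] If $v\in N_1-V(H)$ has two neighbours in $H$, then they are the two neighbours on $H$ of a vertex of $V(H)\cap N_1$.
\end{itemize}
\end{claim}
\begin{proof}[Subproof.]
Let $v\notin V(H)$ have at least two neighbours in $H$. It is minor, so $H_v$ is bad, and hence $|H_v|=|H|$. This gives (1). Let $m$ be the vertex of $H$ that is replaced by $v$. If $v\in N[r]$, then $m\in N[r]$ by the choice of $H$. Since $v$ and $m$ are distinct and have a common neighbour, they are non-adjacent, so both lie in $N_1$. This gives (2) and (3).
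\end{proof}

\begin{claim}\label{meets}
The hole $H$ meets $N[r]$.
\end{claim}
\begin{proof}[Subproof.]
Suppose not. By \ref{choice}, each vertex of $N_1$ has at most one neighbour in $H$. Assume that $u,u'\in V(H)\cap N_2$ are distinct and non-adjacent, and choose $x\in D(u)$ and $x'\in D(u')$. The path $uxrx'u'$ forms a hole with each of the two $(u,u')$-paths on $H$. These holes have length at least six and different parity, a contradiction. So $V(H)\cap N_2$ is empty, a single vertex, or the ends of an edge. The rest of $H$ is connected, and so lies in a far component $B$. Then $H$ is a bad hole contained in $G_B$, a contradiction.
\end{proof}

By \ref{choice} (2) and \ref{meets}, the part of $H$ in $N[r]$ is either a single vertex of $N_1$ or a $3$-vertex path with middle vertex $r$. Hence $T:=H\del N[r]$ is an induced path whose ends $u,u'$ lie in $N_2$. We have $|T|\leq|H|-2$ and $|w(T)|=|w(H)|\neq1$. In particular, $T$ is not a single edge.

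\begin{claim}\label{inside}
The set $T^*$ is contained in a far component $B$.
\end{claim}
\begin{proof}[Subproof.]
It is enough to show that $T^*\cap N_2=\emptyset$. Suppose that $z\in T^*\cap N_2$, and choose $y\in D(z)$. The vertex $z$ has no neighbour in $V(H)\cap N_1$. So $y\notin V(H)$, and by \ref{choice}, $z$ is the only neighbour of $y$ in $H$. Thus $r\notin V(H)$, and $H$ has a unique vertex $m$ in $N_1$. The path $mryz$ forms a hole with each of the two $(m,z)$-paths on $H$. These holes have length at least five and different parity, a contradiction.
\end{proof}

Thus $u,u'\in N(B)$. Suppose that some $x\in X_B$ is adjacent to both. If $x\in V(H)$, then $H=T\cup uxu'$ lies in $G_B$. If $x\notin V(H)$, then $r\notin V(H)$ by \ref{choice} (1), so the bad hole $H_x=T\cup uxu'$ lies in $G_B$. Both are impossible.

Therefore $X_B=\{x,x'\}$, where $x$ is adjacent to $u$ and not $u'$, and $x'$ is adjacent to $u'$ and not $u$. Then $H':=T\cup uxrx'u'$ is a hole of $G_B$. It has length at least six, so it is odd, and $|w_B(H')|=|w(T)|\neq1$. Since $w_B$ is good, some vertex $y$ of $G_B$ is major for $H'$. This vertex lies in $(B\cup N(B))-V(T)$, so it is not in $H$ and is not adjacent to $r$.

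At most three sectors of $y$ in $H'$ contain an edge of $uxrx'u'$, and if there are three, then one of them is $xrx'$. So at most two long sectors do, and some long sector $Q$ is contained in $T$. By \ref{choice} (1), the ends of $Q$ are the only neighbours of $y$ in $H$. As $y$ is minor for $H$, it follows that $|Q|=|H|-2\geq|T|$, and so $Q=T$. Then $y$ is adjacent to $u$ and $u'$, and hence to neither $x$ nor $x'$. So $y$ has only two neighbours in $H'$ and is not major for $H'$. This contradiction shows that there is no bad hole, and $w$ is good.
\end{proof}

\section{Proof of Theorem \ref{circular}}

The next lemma is the potential argument of \cite{M62,GTZ98}, arranged so that only holes have to be checked.

\begin{lemma}\label{minty}
Let $G$ be triangle-free, let $w$ be a weighting of $G$, and let $\lambda>1$. Suppose that every hole $C$ satisfies
\begin{equation}\label{ineq}
w(C)\equiv|C|\pmod 2\qquad\text{and}\qquad |C|\geq\lambda|w(C)|+2.
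\end{equation}
Then $\chi_c(G)<2+\frac{2}{\lambda-1}$.
\end{lemma}
\begin{proof}
A chord splits a cycle $C$ into shorter cycles $C_1,C_2$ with $|C|=|C_1|+|C_2|-2$ and, for suitable directions, $w(C)=w(C_1)+w(C_2)$. So by induction (\ref{ineq}) holds for every cycle. Since $G$ is finite, there is $\mu>\lambda$ with $|C|\geq\mu|w(C)|$ for every cycle $C$.

Replace each edge by two opposite arcs, and give the arc $(u,v)$ length $1/\mu-w(u,v)$. No directed cycle has negative length. Hence there is a real function $\pi$ on $V(G)$ with $\pi(v)-\pi(u)\leq1/\mu-w(u,v)$ for every arc $(u,v)$. Applying this in both directions shows that
\[f(u,v):=w(u,v)+\pi(v)-\pi(u)\]
has absolute value at most $1/\mu$.

By the parity condition, every cycle has an even number of edges of even weight. So these edges form a cut, and there is $\varepsilon:V(G)\to\{0,1\}$ such that $\varepsilon(v)-\varepsilon(u)-w(u,v)$ is odd for every edge $uv$. Define $\varphi(v):=(\pi(v)+\varepsilon(v))/2\in\mathbb{R}/\mathbb{Z}$. For every edge $uv$,
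\[\varphi(v)-\varphi(u)\equiv\frac{1+f(u,v)}{2}\pmod 1.\]
Adjacent vertices are therefore at distance at least $(1-1/\mu)/2$, and $\chi_c(G)\leq2+\frac{2}{\mu-1}<2+\frac{2}{\lambda-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circular}.]
By Theorem \ref{weighting}, $G$ has a good weighting $w$. Every $4$-hole satisfies (\ref{ineq}) for all $\lambda$, so only odd holes need attention.

First we prove (1). We show by induction on $|H|$ that every odd hole $H$ has odd weight and satisfies
\[|H|\geq(g-3)|w(H)|+3.\]
If $H$ is plain, this holds since $|w(H)|=1$ and $|H|\geq g$. Otherwise, let $H_1,\ldots,H_k$ be the holes formed by a major vertex and its long sectors. They are odd and shorter than $H$, and $k\geq3$ is odd. The remaining sectors give $4$-holes, so $w(H)=\sum_iw(H_i)$ by (\ref{sum}). Hence $w(H)$ is odd, and
\[|H|\geq\sum_{i=1}^k(|H_i|-2)\geq(g-3)\sum_{i=1}^k|w(H_i)|+k\geq(g-3)|w(H)|+3.\]
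Lemma \ref{minty} with $\lambda=g-3$ now gives (1).

Next we prove (2). Every long sector has length at least $g-2$, and $3(g-2)>g$. So every $g$-hole $H$ is plain and satisfies $|H|=(g-2)|w(H)|+2$. We show by induction on $|H|$ that every hole $H$ with $|H|\neq g$ satisfies
\[|H|\geq(g-2)|w(H)|+4.\]
This is clear for $4$-holes. It also holds for plain odd holes, since their length is at least $g+2$. Otherwise, let $H_1,\ldots,H_k$ be the holes formed by a major vertex and all its sectors. By induction and the equality for $g$-holes, we have $|H_i|-2\geq(g-2)|w(H_i)|$ for each $i$, with a surplus of at least two whenever $|H_i|\neq g$. By hypothesis there are at least two such indices, so summing and using (\ref{sum}) gives the inequality. Lemma \ref{minty} with $\lambda=g-2$ now gives (2).
\end{proof}

The proof of Theorem \ref{circular} uses an arbitrary good weighting, and this is where the fourth color enters. A wheel with three sectors of length three has a good weighting in which its $9$-hole has weight $3$, and another in which that hole has weight $1$. If every graph in $\HH$ had a good weighting in which all odd holes have weight $\pm1$, then Lemma \ref{minty} would give $\chi_c<3$ throughout $\HH$, and with it Conjecture \ref{conj} for $\ell=2$. We do not know whether such a weighting always exists.

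\begin{thebibliography}{99}

\bibitem{BG24}
M. Bodirsky and S. Guzm\'an-Pro, The generic circular triangle-free graph, arXiv:2404.12082.

\bibitem{C25a}
R. Chen, Graphs with girth $2\ell+1$ and without longer odd holes are $3$-colorable, {\em J. Graph Theory} (2025).

\bibitem{C25b}
R. Chen, Graphs with girth $2\ell$ and without longer even holes are $3$-colorable, arXiv:2509.01137.

\bibitem{CS23}
M. Chudnovsky and P. Seymour, Proof of a conjecture of Plummer and Zha, {\em J. Graph Theory} {\bf 103} (2023), 437--450.

\bibitem{G94}
A. M. H. Gerards, An orientation theorem for graphs, {\em J. Combin. Theory Ser. B} {\bf 62} (1994), 199--212.

\bibitem{GTZ98}
L. A. Goddyn, M. Tarsi, and C.-Q. Zhang, On $(k,d)$-colorings and fractional nowhere-zero flows, {\em J. Graph Theory} {\bf 28} (1998), 155--161.

\bibitem{L17}
A. Lagoutte, Coloring graphs with no even hole $\geq6$: the triangle-free case, {\em Electron. J. Combin.} {\bf 24}(3) (2017), P3.8.

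\bibitem{M62}
G. J. Minty, A theorem on $n$-coloring the points of a linear graph, {\em Amer. Math. Monthly} {\bf 69} (1962), 623--624.

\bibitem{RS01}
B. Randerath and I. Schiermeyer, Colouring graphs with prescribed induced cycle lengths, {\em Discuss. Math. Graph Theory} {\bf 21} (2001), 267--281.

\bibitem{SS18}
A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. IV. Consecutive holes, {\em J. Combin. Theory Ser. B} {\bf 132} (2018), 180--235.

\bibitem{WW23}
Y. Wang and R. Wu, Graphs with girth $9$ and without longer odd holes are $3$-colorable, preprint, 2023.

\bibitem{WW26}
Y. Wang and R. Wu, Graphs with girth $8$ and without longer even holes are $3$-colorable, arXiv:2605.27943.

\bibitem{WXX22a}
D. Wu, B. Xu, and Y. Xu, On coloring of graphs of girth $2\ell+1$ without longer odd holes, preprint, 2022.

\bibitem{WXX22b}
D. Wu, B. Xu, and Y. Xu, The chromatic number of heptagraphs, arXiv:2206.01400.

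\bibitem{XYZ17}
B. Xu, G. Yu, and X. Zha, A note on chromatic number and induced odd cycles, {\em Electron. J. Combin.} {\bf 24}(4) (2017), P4.32.

\end{thebibliography}

\end{document}
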